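# Sharp thresholds for model selection with hierarchical non-local priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Khare and Ghosh showed that the hyper-pMOM prior of order $r$, with a uniform prior on models of size at most $q=n^\xi$, selects a fixed true model consistently when $p=n^\gamma$ and $\gamma<\frac{3r}{4}(1-\xi)$. We prove that the threshold is $\gamma=2r+1-(r-\frac12)\xi$. Consistency holds below it and fails above it, for every design satisfying a sparse eigenvalue condition. We also find the threshold for growing true models, vanishing signals and super-polynomial $p$. For Gaussian designs we obtain the exact constant, and show that the posterior mode has a second threshold, larger by a logarithmic factor.

## 1. The model and previous results

Let $y=X\beta^0+\sigma_0\varepsilon$, where $X$ is $n\times p$ with columns $x_j$, and $\varepsilon\sim N(0,I_n)$. Let $T$ be the support of $\beta^0$ and $s=|T|$. Fix $\sigma_0,\alpha_1,\alpha_2>0$ and an integer $r\ge1$. Put
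$$a=r+\tfrac12,\qquad L=\log(np).$$
For a model $K\subseteq\{1,\dots,p\}$ of size $k$, the hyper-pMOM prior [1, 2] is
$$\pi(\beta_K\mid\sigma^2,\tau,K)=\frac{\prod_{j\in K}\beta_j^{2r}}{D_K(\tau\sigma^2)^{ak}}\exp\Big(-\frac{\beta_K'A_K\beta_K}{2\tau\sigma^2}\Big),\qquad \tau\sim IG(\tfrac12,\tfrac b2),\quad\sigma^2\sim IG(\alpha_1,\alpha_2).$$
Here $A_K$ is a principal submatrix of a positive definite matrix $A$, and $D_K$ is the normalizing constant. The model prior is
$$\pi(K)\propto\rho^k\,1\{k\le q\},\qquad|\log\rho|=O(L).$$
The main setting of [1] is $b=n$, $\rho=1$.

*Strong consistency* means $\pi(T\mid y)\to1$. *Ratio consistency* means $\mathcal R\to0$, where $\mathcal R=\max_{K\ne T}\pi(K\mid y)/\pi(T\mid y)$. Limits of random quantities are in probability.

The best previous result I know for this model is Theorem 3.2 of Cao, Khare and Ghosh [1]. It takes $T$ and $\beta_T^0$ fixed, and sparse eigenvalues within a factor $O((\log n)^{1/8})$ of one. It asserts strong consistency when
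$$p=O(n^\gamma),\qquad q=O(n^\xi),\qquad\gamma<\tfrac{3r}4(1-\xi).$$
Related results are as follows.

- Cao and Lee [3] treat the hyper-pMOM prior in logistic regression. They allow sub-exponential $p$, but need fixed $s$, $q=O((n/\log p)^{1/4})$, and a scale $b^a\asymp n^{-1/2}p^{2+\delta}$.
- For deterministic $\tau$, Johnson and Rossell [4] treat $p\le n$. Rossell [5] gives high-dimensional sufficient conditions for $r=1$, based on a penalty of about $(n\tau)^{3/2}$ per spurious variable. Shin, Bhattacharya and Johnson [6] treat other non-local priors with $\tau\gg q\log p$.
- Moreno, Girón and Casella [7] find the threshold $p\approx n^{1/2}$ for several local priors with Bernoulli model priors. Rognon-Vael, Rossell and Zwiernik [8] give nearly matching necessary and sufficient conditions for linear $\ell_0$ penalties with known variance.

None of these determines the threshold for the hyper-pMOM prior.

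## 2. New results

All of $p,q,s,b,\rho,X,A,\beta^0$ may depend on $n$. We assume:

- **(A1)** $1\le s\le q\le p$ and $qL=o(n)$.
- **(A2)** For $|S|\le q+s$, the eigenvalues of $X_S'X_S/n$ lie in $[\lambda,\Lambda]$, where $\lambda\le1\le\Lambda$ and $\log(\Lambda/\lambda)=o(L)$.
- **(A3)** The eigenvalues of $A$ lie in a fixed compact subset of $(0,\infty)$, and either $s$ is bounded or $A$ is diagonal. Also $b\ge1$, $\log b=O(L)$ and $\|\beta^0\|^2=O(b)$.
- **(A4)** $B/L\to\infty$ and $H/L\to0$, where
$$B=n\lambda\min_{j\in T}(\beta_j^0)^2,\qquad H=\frac1{n\lambda}\sum_{j\in T}(\beta^0_j)^{-2}.$$

These hold in the setting of [1, Theorem 3.2] with $T$ nonempty. Define
$$\Psi=\frac{\rho\,p\,\max(s^a,\,q^{a-1})}{(nb)^a}.$$

**Theorem 1 (the threshold for every design).** Assume (A1)–(A4).

(i) If $\limsup L^{-1}\log\Psi<0$, then $\pi(T\mid y)\to1$. This also holds for any prior on $\{k\le q\}$ with $\pi(K)/\pi(T)\le C\rho^{k-s}$.

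(ii) Suppose $\rho\le1$, $s<q$ and $\Lambda/\lambda=o(q)$. If $\liminf L^{-1}\log\Psi>0$, then $\mathcal R\to\infty$. In particular $\pi(T\mid y)\to0$.

For example, take $b=n$, $\rho=1$, $p=n^{\gamma+o(1)}$, $q=n^{\xi+o(1)}$ with $0<\xi<1$, and $s=n^{\zeta+o(1)}<q$. Both forms of consistency hold for $\gamma<\gamma^*$ and fail for $\gamma>\gamma^*$, where
$$\boxed{\gamma^*=2r+1-\max\{(r-\tfrac12)\xi,\ (r+\tfrac12)\zeta\}.}$$
For fixed $s$ and $q=\sqrt n$, the admissible exponent rises from $3/8$ to $11/4$ when $r=1$, and from $3/4$ to $17/4$ when $r=2$.

**Theorem 2 (logarithmic precision).** Assume (A1)–(A4), $HL=O(1)$ and $B/(L\min(q,L))\to\infty$.

(i) If $\Psi\cdot(L/\lambda)^a\to0$, then $\pi(T\mid y)\to1$.

(ii) Suppose $\lambda b\ge n^{2/3}$. Then strong consistency holds, with no further restriction on $p$, for the complexity priors $\rho=c_1^{-1}p^{-c_2}$ with $c_2\ge1$. It also holds for the beta-binomial prior $\pi(K)\propto\binom pk^{-1}1\{k\le q\}$.

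The complexity-prior result [1, Theorem 5.2] needs $c_2>1$. The value $c_2=1$ is optimal: Theorem 1(ii) gives inconsistency for $0<c_2<1$ when $b=n$ and $\log n=o(\log p)$.

**Theorem 3 (exact constants).** Let $X$ have i.i.d. $N(0,1)$ entries, independent of $\varepsilon$. Let $A=I$, $b=n$, $\rho=1$, and let $T\neq\emptyset$ and $\beta^0_T$ be fixed. Suppose $n\le p\le n^{O(1)}$, $q\to\infty$ and $q=O(n^\xi)$ for some $\xi<1$. Put
$$\Theta=\sqrt{\frac2\pi}\,\frac{e}{(2r+1)!!}\;\frac pq\left(\frac{(4r+2)\,q\log(p/q)}{e\,n^2}\right)^{a},\qquad\Theta'=\frac{a\,\Theta}{\log(p/q)}.$$

(i) If $\limsup\Theta<1$, then $\pi(T\mid y)\to1$. If $\liminf\Theta>1$, then $\pi(|K|>(1-\epsilon)q\mid y)\to1$ for every $\epsilon>0$.

(ii) If $\limsup\Theta'<1$, then $\mathcal R\to0$. If $\liminf\Theta'>1$, then $\mathcal R\to\infty$.

Between the two thresholds, $T$ is the posterior mode although its posterior probability tends to zero. Theorem 3 also shows that the power of $L$ in Theorem 2(i) is exact.

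The condition on $B$ in (A4) is of the usual beta-min type. The condition on $H$ is less familiar, but it is needed.

**Proposition 4.** Theorem 1(i) is false if $H=o(L)$ is weakened to $H=O(L)$.

**A correction.** Theorem 3.1 of [1] asserts ratio consistency with no restriction on $p$. If its eigenvalue assumption is read for sets of size at most $q+s$, which are the sets its proof uses, Theorem 1(ii) disproves it. The exceptional event in that proof depends on the competing model, and no union bound is taken. If the assumption is read for all sets of columns, taking the trace of $X'X$ forces $p=O(n(\log n)^{1/4})$, a range covered by Theorem 1(i).

**Method.** Summing model-wise expectations follows Rossell [5]. Truncating first moments is familiar from the random energy model [9]. The main new ingredients are two-sided Bayes factor bounds that lose no factor $C^s$, and a construction of large overfitted models in an arbitrary design.

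## 3. Preliminaries

The positive constants $c,C$ depend only on the constants in the assumptions. Statements hold for large $n$, uniformly over $|K|\le q$. Rescaling $y$ and $\alpha_2$, we take $\sigma_0=1$. Vectors indexed by $K$ are padded with zeros. $Z$ denotes a standard normal variable.

For a model $K$ put
$$M=K\setminus T,\qquad m=|M|,\qquad\ell=|T\setminus K|,\qquad U=K\cup T.$$
Let $P_K$ be the projection onto the span of $X_K$, and set
$$R_K=\|(I-P_K)y\|^2,\quad\bar R_K=R_K+2\alpha_2,\quad W=R_T-R_U,\quad G=R_K-R_U.$$
Then $W\sim\chi^2_m$ and $R_U\sim\chi^2_{n-s-m}$ are independent. Let $\hat\beta^K$ be the least squares estimate in $K$, and write $\hat\beta=\hat\beta^T$ and $\Delta=\hat\beta^K-\hat\beta$. By (A2),
$$n\lambda\|\Delta\|^2\le\|(P_K-P_T)y\|^2\le2(W+G).\tag{1}$$
From $\|\beta^0\|^2\le Cb$ and Cauchy–Schwarz,
$$s^2/b\le Cn\lambda H,\qquad s/b\le Cn\lambda/B.\tag{2}$$
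If $\ell\ge1$, let $\mu_K=(I-P_K)X\beta^0$ and $Z_K=\mu_K'\varepsilon/\|\mu_K\|$, a standard normal variable. The vector $\mu_K$ lies in the range of $P_U-P_K$. This and (A2) give
$$G\ge(\|\mu_K\|+Z_K)^2,\qquad\|\mu_K\|^2\ge\ell B.\tag{3}$$

### A good event

Let $\mathcal E$ be the event on which all of the following hold:

- $|R_T/n-1|\le\sqrt{qL/n}$;
- $|\hat\beta_j/\beta_j^0-1|\le\frac12$ for all $j\in T$;
- $W\le10mL$ for all $K$;
- $|Z_K|\le2\sqrt{qL}$ for all $K\not\supseteq T$.

Then $P(\mathcal E)\to1$. Chebyshev's inequality handles the first condition. By union bounds, the others fail with probability at most $2se^{-B/8}$, $\sum_{m\ge1}p^m2^{m/2}e^{-5mL/2}$ and $2e^{-qL}$ respectively.

### The marginal likelihood

Put $h=1/\sigma$, $\theta=\beta/\sigma$, $\nu=n+2\alpha_1$, and
$$f(\theta)=\log(1+\theta'A\theta/b),\qquad F_K(\theta)=e^{-(ak+1/2)f(\theta)}\prod_{j\in K}\theta_j^{2r}.$$
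Differentiation gives $\|\nabla f\|\le C/\sqrt b$ and $\|\nabla^2f\|\le C/b$ everywhere.

Integrate out $\tau$. Up to a factor common to all models, the marginal likelihood is
$$\mathcal M_K=c_K\int_0^\infty h^{\nu-1}e^{-\alpha_2h^2}\int_{\mathbb R^K}e^{-\|hy-X\theta\|^2/2}F_K(\theta)\,d\theta\,dh,\qquad c_K=\frac{\Gamma(ak+\frac12)(2/b)^{ak}}{D_K}.\tag{4}$$
Let $g_K=c_K(2\pi)^{k/2}\det(X_K'X_K)^{-1/2}$, and let $N$ be centered Gaussian with covariance $(X_K'X_K)^{-1}$. Then
$$\mathcal M_K=g_K\int_0^\infty h^{\nu-1}e^{-h^2\bar R_K/2}J_K(h)\,dh,\qquad J_K(h)=E_NF_K(h\hat\beta^K+N).\tag{5}$$
Write $\mathrm{BF}_K=\mathcal M_K/\mathcal M_T$. We have
$$\frac{g_K}{g_T}\le e^{C\ell L}\Big\{\frac{C(s+m)^a}{b^a\sqrt{n\lambda}}\Big\}^m,\qquad\text{and}\qquad\frac{g_K}{g_T}\ge\Big\{\frac{c(s+m)^a}{b^a\sqrt{n\Lambda}}\Big\}^m\ \text{ if }\ell=0.\tag{6}$$
Indeed, (A3) gives $\log(D_K/D_T)=O(m+\ell)$. Adding a column multiplies a Gram determinant by a number in $[n\lambda,n\Lambda]$. Finally, $(\log\Gamma)'(x)=\log x+O(1)$ on $[\frac12,\infty)$, so
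$$\log\Gamma(a(s+m)+\tfrac12)-\log\Gamma(as+\tfrac12)=am\log(s+m)+O(m).$$

**Lemma 5.** Let $\log\varphi(h)$ be $\kappa$-Lipschitz in $\log h$, with $\kappa=o(n)$. Put $I_\varphi(R)=\int_0^\infty h^{\nu-1}e^{-h^2R/2}\varphi(h)\,dh$.

(a) If $R'\ge R>0$, then $(R/R')^{(\nu+\kappa)/2}\le I_\varphi(R')/I_\varphi(R)\le(R/R')^{(\nu-\kappa)/2}$.

(b) If $R\in[n/2,2n]$, the interval $[\frac12,2]$ contributes at least half of $I_\varphi(R)$.

*Proof.* For (a), rescale $h$ by $\sqrt{R/R'}$. For (b), use monotone likelihood ratios: the normalized integrand lies stochastically between those for $\varphi=h^{-\kappa}$ and $\varphi=h^\kappa$. Under these two laws $Rh^2\sim\chi^2_{\nu\mp\kappa}$, which is $(1+o_P(1))n$. ∎

**Lemma 6.** (a) If $N$ is centered Gaussian with covariance at most $vI$, and $0\le vd_j\le\frac14$, then
$$E\exp\Big(u'N+\sum d_jN_j^2\Big)\le\exp\Big(v\|u\|^2+2v\sum d_j\Big).$$

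(b) For $t>0$, $E\log|x+tZ|\ge\log t-C$. If $x\ne0$, then also $E\log|x+tZ|\ge\log|x|-Ct^2/x^2$.

*Proof.* (a) The integrand is convex, so by Jensen's inequality we may increase the covariance to $vI$. The expectation is then $\prod_j(1-2vd_j)^{-1/2}\exp\{vu_j^2/(2-4vd_j)\}$, which gives the bound.

(b) The first bound holds because the normal density is bounded and $\log|\cdot|$ is locally integrable. For the second take $x=1$. By symmetry, $E\log|1+tZ|=\frac12E\log|1-t^2Z^2|$. The last logarithm is at least $-2t^2Z^2$ when $|tZ|\le\frac12$, and is nonnegative when $|tZ|\ge\sqrt2$. In between, the density of $tZ$ is at most $t^{-1}e^{-1/(8t^2)}\le Ct^2$. ∎

## 4. Two-sided bounds on Bayes factors

Put $\bar h=\max(h,\frac12)$ and
$$\psi(h)=e^{-(as+1/2)f(h\hat\beta)}\prod_{j\in T}(\bar h\hat\beta_j)^{2r},\qquad\psi_\ell(h)=(2\bar h)^{2a\ell}\psi(h).$$
Lemma 5 applies to both functions with $\kappa=Cs$.

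**Lemma 7.** There is a constant $\eta_0>0$ such that the following hold on $\mathcal E$.

(a) For $1/B\le\eta\le\eta_0$ and $h>0$,
$$J_K(h)\le\psi_\ell(h)\Big(\frac C{\eta n\lambda}\Big)^{rm}\exp\{C\ell L+CH/\eta+C\eta h^2(W+G)\}.$$

(b) For $K\supseteq T$ and $h\in[\frac12,2]$,
$$J_K(h)\ge\psi(h)(n\Lambda)^{-rm}\exp\big\{-C\big(H+\sqrt{HW}+WL/B+m\log(e/\lambda)\big)\big\}.$$

*Proof of (a).* For $\theta\in\mathbb R^K$ put $z=\theta-h\hat\beta$, which is supported on $U$. We bound each factor of $F_K$.

For $j\in K\cap T$, the inequality $x\le e^{x-1}$ gives
$$\theta_j^2\le(\bar h\hat\beta_j)^2\exp\Big(\frac{2hz_j}{\bar h^2\hat\beta_j}+\frac{z_j^2}{\bar h^2\hat\beta_j^2}\Big).$$
For $j\in M$, we have $\theta_j^{2r}\le(r/(\eta n\lambda))^re^{\eta n\lambda z_j^2}$. For $j\in T\setminus K$, we have $1\le(\bar h\hat\beta_j)^{2r}e^{CL}$, because $|\bar h\hat\beta_j|\ge n^{-1/2}$.

Since $k\ge s-\ell$ and $f\ge0$, Taylor's theorem gives
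$$-(ak+\tfrac12)f(\theta)\le-(a(s-\ell)+\tfrac12)f(h\hat\beta)+u_0'z+Cs\|z\|^2/b,\qquad\|u_0\|\le Cs/\sqrt b.$$
Also $e^{a\ell f(h\hat\beta)}\le C^\ell(2\bar h)^{2a\ell}$ by (A3). Multiplying these bounds,
$$F_K(\theta)\le\psi_\ell(h)\,e^{C\ell L}\Big(\frac r{\eta n\lambda}\Big)^{rm}\exp\Big(u'z+\sum_{j\in U}d_jz_j^2\Big).$$
The coefficients do not depend on $\theta$. By (2) and $1/B\le\eta$, they satisfy
$$\|u\|^2\le Cn\lambda H,\qquad0\le d_j\le C\eta n\lambda,\qquad\sum d_j\le Cn\lambda(H+m).$$
Now substitute $z=h\Delta+N$. The last exponent is at most
$$\frac{\|u\|^2}{\eta n\lambda}+C\eta n\lambda h^2\|\Delta\|^2+u'N+2\sum d_jN_j^2.$$
Apply (1), and Lemma 6(a) with $v=1/(n\lambda)$. The lemma applies if $\eta_0$ is small.

*Proof of (b).* Put $\theta=h\hat\beta+h\Delta+N$. Jensen's inequality gives $\log J_K\ge E_N\log F_K(\theta)$. Here $G=0$, and $\operatorname{Var}N_j\in[1/(n\Lambda),1/(n\lambda)]$. By Lemma 6(b), every $j\in K$ satisfies
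$$E_N\log|\theta_j|\ge-\tfrac12\log(n\Lambda)-C.$$
Use this for $j\in M$, and for those $j\in T$ with $|\Delta_j|>|\hat\beta_j|/2$. By (1) there are at most $CW/B$ indices of the second kind. For each of them the bound is at least $\log|h\hat\beta_j|-CL$.

For the remaining $j\in T$, Lemma 6(b) gives
$$E_N\log|\theta_j|\ge\log|h\hat\beta_j|-2|\Delta_j/\hat\beta_j|-\frac C{n\lambda(\beta_j^0)^2}.$$
By Cauchy–Schwarz these losses total at most $C(\sqrt{HW}+H)$.

Taylor's theorem, (1) and (2) give
$$(as+\tfrac12)\{E_Nf(\theta)-f(h\hat\beta)\}\le\frac{Cs\|\Delta\|}{\sqrt b}+\frac{Cs(s+m)}{n\lambda b}\le C(\sqrt{HW}+H+m).$$
Finally $E_N\|\theta\|^2\le C(b+1/\lambda)$, so $am\,E_Nf(\theta)\le Cm\log(e/\lambda)$ by Jensen's inequality. Adding the bounds proves (b). ∎

Taking $K=T$ and using Lemma 5(b), we obtain on $\mathcal E$
$$\tfrac12e^{-CH}I_\psi(\bar R_T)\le\mathcal M_T/g_T\le e^{CH}I_\psi(\bar R_T).\tag{7}$$

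**Lemma 8.** On $\mathcal E$, uniformly over $K\supsetneq T$,
$$\log\mathrm{BF}_K\ge\frac W2+am\log\frac{s+m}{nb}-o(mL).$$

*Proof.* By (A2), (A4) and $W\le10mL$, Lemma 7(b) gives $J_K\ge\psi\,n^{-rm}e^{-o(mL)}$ on $[\frac12,2]$. By Lemma 5, this interval carries at least half of $I_\psi(\bar R_K)$, and
$$I_\psi(\bar R_K)\ge(\bar R_T/\bar R_K)^{(\nu-\kappa)/2}I_\psi(\bar R_T)\ge e^{(1-o(1))W/2}I_\psi(\bar R_T).$$
Combine this with (5), (6) and (7). ∎

**Lemma 9.** Decrease $\eta_0$ if necessary. Let $\eta=\eta_n\in[1/L,\eta_0]$ satisfy $\max(\eta,1/q)\,B/L\to\infty$. Then there is a sequence $\omega_n\to\infty$ such that, for all $K$,
$$E[\mathrm{BF}_K1_{\mathcal E}]\le Ce^{CH/\eta}\Big\{Ce^{C\eta L}\Big(\frac{(s+m)L}{\lambda nb}\Big)^a\Big\}^me^{-\omega_n\ell L}.$$

*Proof.* **A pointwise bound.** Work on $\mathcal E$ and insert Lemma 7(a) into (5). The resulting integral is $I_{\psi_\ell}(R')$, where for some constant $C_1$
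$$R'=R''+(1-C_1\eta)G,\qquad R''=\bar R_T-(1+C_1\eta)W\in[n/2,2n].$$
Take $C_1\eta_0\le\frac12$. Using Lemma 5(a) twice and then Lemma 5(b),
$$I_{\psi_\ell}(R')\le e^{-c\min(G,n)}\,(\bar R_T/R'')^{(\nu+\kappa)/2}\cdot2\cdot4^{2a\ell}I_\psi(\bar R_T).$$
Put $n'=n-s-m$, $V=W/R_T$ and
$$Y=(1-V)^{1-n'/2}\,1\{V\le20mL/n\}.$$
On $\mathcal E$ the indicator equals one and $V=o(1)$. Since $qL=o(n)$,
$$(\bar R_T/R'')^{(\nu+\kappa)/2}\le(1-(1+C_1\eta)V)^{-(\nu+\kappa)/2}\le Ye^{C(\eta n+q)V}\le Y(Ce^{C\eta L})^m.$$
With (6), (7) and $1/\eta\le L$, this gives on $\mathcal E$
$$\mathrm{BF}_K\le Ce^{CH/\eta+C\ell L}\Big\{Ce^{C\eta L}L^r\Big(\frac{s+m}{\lambda nb}\Big)^a\Big\}^m\,Ye^{-c\min(G,n)}.\tag{8}$$

**The mean of $Y$.** Always $Y\le e^{CmL}$, and $Y=1$ if $m=0$. If $m\ge1$, then $V\sim\mathrm{Beta}(m/2,n'/2)$. The power of $1-V$ in $Y$ cancels the one in the beta density, so
$$EY=\frac{\Gamma((n'+m)/2)}{\Gamma(n'/2)\,\Gamma(m/2+1)}\Big(\frac{20mL}n\Big)^{m/2}\le(20eL)^{m/2}.$$
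This proves the lemma when $\ell=0$.

**Omitted variables.** Let $\ell\ge1$ and $\mathcal D=\{|Z_K|>\frac12\sqrt{\ell B}\}$. Outside $\mathcal D$, (3) gives
$$\min(G,n)\ge\ell\min(B/4,n/s),$$
and $\min(B,n/s)/L\to\infty$.

It remains to bound the contribution of $\mathcal D$. For those $n$ with $\eta\le1/q$, we have $B/(qL)\to\infty$, so $\mathcal D\cap\mathcal E$ is empty. For the other $n$, we have $\eta B/L\to\infty$, and Hölder's inequality gives
$$E[Y1_{\mathcal D}]\le e^{C\eta mL}(EY)^{1-\eta}P(\mathcal D)^\eta\le2e^{C\eta mL}(20eL)^{m/2}e^{-\eta\ell B/8}.$$
In each case we gain a factor $e^{-\omega_n\ell L}$ with $\omega_n\to\infty$. It absorbs the factor $e^{C\ell L}$ in (8). ∎

## 5. Proofs of Theorems 1 and 2

### Consistency

At most $s^\ell(ep/m)^m$ models have a given pair $(m,\ell)$. For $1\le m\le q$,
$$(s+m)^a/m\le2^a\max(s^a,q^{a-1}).$$
Lemma 9 therefore gives
$$E\Big[1_{\mathcal E}\sum_{K\ne T}\frac{\pi(K\mid y)}{\pi(T\mid y)}\Big]\le Ce^{CH/\eta}\sum_{(m,\ell)\ne(0,0)}x^mz^\ell,\tag{9}$$
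where $x=Ce^{C\eta L}(L/\lambda)^a\Psi$ and $z=(s/\rho)e^{-\omega_nL}\le e^{-L}$. By Markov's inequality, it suffices to show that the right side tends to zero.

For Theorem 1(i), take $\eta=\max(1/L,\sqrt{L/B},\sqrt{H/L})$. Then $\eta\to0$, $\eta B/L\to\infty$ and $H/\eta=o(L)$. Thus $x\le e^{-cL}$, and (9) tends to zero.

For Theorem 2, take $\eta=1/L$. Then $e^{CH/\eta}$ and $e^{C\eta L}$ are bounded, which proves (i). For the complexity prior with $c_2\ge1$,
$$\Psi\cdot(L/\lambda)^a\le C\Big(\frac{qL}{\lambda nb}\Big)^a\to0.$$
For the beta-binomial prior, the sum of $\pi(K)/\pi(T)$ over models with a given $(m,\ell)$ is at most
$$(sp)^\ell\binom{p-s}m\binom ps\Big/\binom p{s+m}=(sp)^\ell\binom{s+m}m\le(sp)^\ell(s+1)^m.$$
So (9) holds with $z=spe^{-\omega_nL}\to0$ and $x=C(s+1)(qL/(\lambda nb))^a$. Here $x\to0$, because $(\lambda b)^a\ge n$. ∎

### Inconsistency: proof of Theorem 1(ii)

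Let $\log\Psi\ge c_0L$ with $0<c_0\le1$. Put $\epsilon=c_0/10$ and $\chi=\Lambda/\lambda$. Note that $q\to\infty$. Set $d=1$ if $s^a\ge q^{a-1}$, and $d=q$ otherwise.

We first check that
$$p\ge2s,\qquad p/d\ge e^{c_0L}.$$
If $d=q$, then $p/q\ge e^{c_0L}(nb/q)^a$, which suffices. If $d=1$, then $p\ge e^{c_0L}nb/s$, and $nb/s\ge\max(1,s/L)$ by (2) and (A4).

**Step 1: many weakly correlated columns.** For $j\notin T$, let $v_j$ be the unit vector along $(I-P_T)x_j$. By (A2), any $q$ or fewer of these vectors have a Gram matrix of norm at most $\chi$. Hence $\sum_{j\in S}(v_i'v_j)^2\le\chi$ whenever $|S|\le q$.

Since $\chi/\epsilon^2<q$, each $i$ has at most $\chi/\epsilon^2$ indices $j$ with $|v_i'v_j|>\epsilon$, counting $i$ itself. Greedy selection gives at least $(p-s)\epsilon^2/\chi$ vectors with pairwise inner products at most $\epsilon$. From them form $2d$ disjoint blocks of a common size $n_0$, with $\log n_0=\log(p/d)-o(L)$.

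**Step 2: large scores.** Put $t=\sqrt{2(1-2\epsilon)\log n_0}$. Slepian's inequality [10] says that increasing the correlations of jointly Gaussian standard normal variables stochastically decreases their maximum. So within a block, $\max_jv_j'\varepsilon$ stochastically dominates
$$\sqrt\epsilon\,Z_0+\sqrt{1-\epsilon}\,\max_{1\le i\le n_0}Z_i,$$
where the $Z_i$ are independent standard normal variables. This exceeds $t$ with probability tending to one. Apply Markov's inequality to the fraction of blocks that fail. With probability tending to one, there is a set $S$ of $d$ indices with $v_j'\varepsilon\ge t$.

**Step 3: a subset with a short sum.** If $d=1$, take $M=S$. If $d=q$, put $m=\lfloor\epsilon q/\chi\rfloor$, so that $\log m=\log q-o(L)$. The average of $\|\sum_{j\in M}v_j\|^2$ over the $m$-subsets $M$ of $S$ is at most
$$m+(m/q)^2\chi q\le(1+\epsilon)m.$$
Choose a subset that satisfies this bound.

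In both cases $K=T\cup M$ has size at most $q$: we have $s<q$, and $s=o(q)$ when $d=q$. Moreover,
$$W\ge\frac{(\sum_{j\in M}v_j'\varepsilon)^2}{\|\sum_{j\in M}v_j\|^2}\ge\frac{mt^2}{1+\epsilon}.$$
Lemma 8 holds for all models simultaneously, so it applies to this random $K$. It gives
$$\frac1m\log\frac{\pi(K\mid y)}{\pi(T\mid y)}\ge\log\rho+(1-3\epsilon)\log\frac pd+a\log\frac{s+m}{nb}-o(L)\ge\log\Psi-3\epsilon L-o(L).$$
The right side is at least $c_0L/2$. ∎

## 6. Proof of Theorem 3

The singular values of an $n\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt n$, except with probability $2e^{-t^2/2}$ [11]. By a union bound, with probability tending to one all eigenvalues in (A2) lie in $[1-\delta,1+\delta]$, where $\delta=C\sqrt{qL/n}$. Note that $L\delta\to0$ and $\log(p/q)\asymp L$. We apply Section 4 conditionally on such an $X$, with $\lambda=\frac12$, $\Lambda=2$ and $\eta=1/L$.

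Here $B\asymp n$. So on $\mathcal E$, (3) gives $G\ge cn$ whenever $\ell\ge1$. By (8),
$$\sum_{K\not\supseteq T}\mathrm{BF}_K\le e^{CqL-cn}\to0.$$
Only supersets of $T$ remain.

Let $\hat\varepsilon=(I-P_T)y$. The variables $Z_j=x_j'\hat\varepsilon/\|\hat\varepsilon\|$, $j\notin T$, are i.i.d. standard normal under the joint law of $(X,\varepsilon)$. We may assume $\max_jZ_j^2\le4L$. Define
$$Q(x)=E(x+Z)^{2r},\qquad w(x)=\frac{e^{x^2/2}Q(x)}{(2r-1)!!},\qquad w_j=w(Z_j).$$
The polynomial $Q$ is monic of degree $r$ in $x^2$, with positive coefficients. Hence $\log w$ is an increasing Lipschitz function of $x^2$.

### Step 1: factorization

We claim that, uniformly in $M$,
$$\mathrm{BF}_{T\cup M}=e^{O(1+mL\delta)}\,\Gamma\big(a(s+m)+\tfrac12\big)\Big(\frac2{n^2}\Big)^{am}\prod_{j\in M}w_j.\tag{10}$$
In (4), substitute $\theta=h\hat\beta+z/\sqrt n$ and put $t=h\sqrt{R_T/n}$. Then
$$\|hy-X\theta\|^2=h^2R_T-2t\sum_{j\in M}Z_jz_j+\|Xz\|^2/n,$$
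and
$$0\le(ak+\tfrac12)f(\theta)\le Cq\|\theta\|^2/n\le h^2+\delta\|z\|^2/2.$$
We therefore get an upper bound by deleting the factor $e^{-(ak+1/2)f}$ and replacing $\|Xz\|^2/n$ by $v\|z\|^2$, with $v=1-2\delta$. We get a lower bound in the same way with $v=1+2\delta$ and an extra factor $e^{-h^2}$.

In both bounds the integral over $\theta$ factorizes. A coordinate in $T$ contributes $n^{-1/2}$ times a number between $ch^{2r}$ and $C(1+h)^{2r}$. With $D=\sqrt{2\pi}(2r-1)!!$, a coordinate $j\in M$ contributes
$$D(nv)^{-a}w(tZ_j/\sqrt v)=Dn^{-a}w_j\exp\{O(L\delta+L|h^2-1|)\}.$$
Also $D_K=D^k$.

The remaining weight $h^{\nu-1}e^{-h^2\bar R_T/2}$ does not depend on $M$. After normalization it makes $\bar R_Th^2\sim\chi^2_\nu$. Under this law, $|h^2-1|\le C\delta$ with probability at least $\frac12$. The chi-square moment generating function also gives
$$Ee^{u|h^2-1|}\le2e^{Cu\delta+Cu^2/n}\le2e^{C'u\delta}\qquad(0\le u\le CqL).$$
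Use the first fact for the lower bound and the second for the upper bound. Dividing by the case $M=\emptyset$ proves (10).

By Stirling's formula, $\Gamma(a(s+m)+\frac12)^{1/m}\sim(am/e)^a$ as $m\to\infty$.

### Step 2: sums of products

Put $e_m=\sum_{|M|=m}\prod_{j\in M}w_j$ and
$$\mu=\sqrt{2/\pi}\;\frac{(2\log(p/q))^a}{(2r+1)!!}.$$
We show that for fixed $\epsilon_0>0$, uniformly over $\epsilon_0q\le m\le q$,
$$e_m^{1/m}=(1+o_P(1))\,ep\mu/m.\tag{11}$$
Let $t_\pm^2=2\log(p/q)\pm2\sqrt L$ and $S_\pm=\sum_jw_j1\{|Z_j|\le t_\pm\}$. Then
$$ES_\pm=\frac{p-s}D\int_{-t_\pm}^{t_\pm}Q(x)\,dx\sim p\mu,\qquad w(t_-)=o(p\mu/q).$$
Thus $\operatorname{Var}S_-\le w(t_-)ES_-=o((p\mu)^2)$. Also $S_+-S_-$ is nonnegative with mean $o(p\mu)$. Hence $S_\pm=(1+o_P(1))p\mu$.

Choosing distinct indices one at a time gives $m!\,e_m\ge(S_--m\,w(t_-))^m$. This is the lower bound in (11).

For the upper bound, put $x=m/(p\mu)$. The expected number of $j$ with $|Z_j|>t_+$ is at most $2qe^{-\sqrt L}$. Each such $j$ has $\log(1+xw_j)\le CL$. Therefore
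$$x^me_m\le\prod_j(1+xw_j)\le\exp\{xS_++o_P(q)\}=\exp\{m+o_P(q)\}.$$
This proves (11).

### Step 3: proof of (i)

Let $O_m=\sum_{|M|=m}\mathrm{BF}_{T\cup M}$. By (10) and (11), uniformly over $\epsilon_0q\le m\le q-s$,
$$O_m^{1/m}=(1+o_P(1))\,\Theta\,(m/q)^{a-1}.\tag{12}$$
For every $m\ge1$, Lemma 9 gives $E[O_m1_{\mathcal E}\mid X]\le C\{C_2\Theta(m/q)^{a-1}\}^m$ with a constant $C_2$. Choose $\epsilon_0<1$ with $C_2\epsilon_0^{a-1}\le\frac12$. Dominated convergence and Markov's inequality give
$$\sum_{1\le m\le\epsilon_0q}\Theta^{-m}O_m=o_P(1).\tag{13}$$
If $\limsup\Theta<1$, then (12) and (13) give $\sum_{m\ge1}O_m\to0$. If $\liminf\Theta>1$, they give
$$\sum_{0\le m\le(1-\epsilon)q}O_m\le e^{o_P(q)}\Theta^{(1-\epsilon)q},\qquad O_{q-s}=e^{o_P(q)}\Theta^{q-s}.$$
The ratio of these two quantities tends to zero. This proves (i).

### Step 4: proof of (ii)

Let $u(x)=P(|Z|>|x|)$. By Mills' ratio, as $|x|\to\infty$,
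$$w(x)\sim\frac{c_*\{\log(1/u(x))\}^{a-1}}{u(x)},\qquad c_*=\frac{\sqrt{2/\pi}\;2^{a-1}}{(2r-1)!!}.$$
The variables $u(Z_j)$ are i.i.d. uniform. Their order statistics have the joint law of $\mathsf S_i/\mathsf S_{p-s+1}$, where $\mathsf S_i$ are the partial sums of i.i.d. standard exponential variables. Since $\mathsf S_i/i\to1$ almost surely, the $i$th largest weight is
$$(1+o_P(1))\,c_*\,p\,(\log(p/i))^{a-1}/\mathsf S_i,$$
uniformly in $i\le q$.

The geometric mean of $\log(p/i)$ over $i\le m$ lies between $\log(p/m)$ and $\log(ep/m)$. Also $(\prod_{i\le m}\mathsf S_i)^{1/m}\sim m/e$ almost surely. So (10) gives
$$\max_{|M|=m}\mathrm{BF}_{T\cup M}^{1/m}=\Xi_{n,m}\,\Theta'\Big(\frac{m\log(p/m)}{q\log(p/q)}\Big)^{a-1}.$$
Here $\Xi_{n,m}=O_P(1)$ uniformly in $m\ge1$, and $\Xi_{n,m}=1+o_P(1)$ uniformly in $m\ge\sqrt q$. The last factor is at most one. It tends to zero uniformly for $m\le\sqrt q$, and to one for $m=q-s$. Both assertions of (ii) follow. ∎

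## 7. Proof of Proposition 4

Take $A=I$, $b=n$, $\rho=1$, $s=\lceil C_0\log^3n\rceil$ and $p=q=s+1$. With $\mathbf e_j$ the standard basis vectors, set
$$x_j=\sqrt n\,\mathbf e_j,\quad\beta_j^0=\frac{\log n}{\sqrt n}\quad(j\le s),\qquad x_{s+1}=\sqrt n\Big(\mathbf e_{s+1}-s^{-1/2}\sum_{j\le s}\mathbf e_j\Big),\quad\beta^0_{s+1}=0.$$
Then (A1)–(A3) hold with $\lambda=\frac13$ and $\Lambda=3$. Also $B/L\to\infty$, $H=O(L)$ and $\Psi=n^{-2a+o(1)}$.

With probability tending to one, $y_j\in[\frac12\log n,2\log n]$ for all $j\le s$, $|y_{s+1}|\le(\log n)^{1/4}$, and $\bar R_T\in[n/2,2n]$. Put $\varphi(h)=\prod_{j\le s}Q(hy_j)$. Since $f\ge0$, (4) gives
$$\mathcal M_T\le c_Tn^{-as}(2\pi)^{s/2}I_\varphi(\bar R_T).$$

Let $K$ be the full model and write $\sqrt n\,\theta=(z,u)\in\mathbb R^s\times\mathbb R$. Then
$$\|hy-X\theta\|^2=h^2R_T-2huy_{s+1}+u^2+\sum_{j\le s}(z_j-hy_j-u/\sqrt s)^2.$$
The polynomial $Q$ is convex, and $xQ'(x)\ge cQ(x)$ for $x\ge1$. So for $h\in[\frac12,2]$ and $0\le u\le\sqrt s\log n$,
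$$\prod_{j\le s}Q(hy_j+u/\sqrt s)\ge\varphi(h)e^{u_*u},\qquad u_*=\frac{c'\sqrt s}{\log n},$$
where $c'>0$ depends only on $r$.

Restrict (4) to $h\in[\frac12,2]$, $u\in[u_*,u_*+1]$ and $\max_j|z_j|\le\sqrt n$. On this region $e^{-(ak+1/2)f}=1-o(1)$. The restriction on $z$ changes the product of Gaussian moments by a factor $1-o(1)$. Moreover,
$$u_*u-u^2/2+huy_{s+1}\ge u_*^2/4.$$
Lemma 5(b) and $c_K/c_T\ge cn^{-a}$ now give
$$\mathrm{BF}_K\ge cn^{-2a}e^{u_*^2/4}\ge cn^{-2a+c'^2C_0/4}.$$
For large $C_0$ this tends to infinity, so $\pi(T\mid y)\to0$. ∎
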